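\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\Cov}{Cov}

\title[The Ding--Song--Sun inequality with multi-spin interactions]{The Ding--Song--Sun inequality for Ising models with multi-spin interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Ising models whose Hamiltonian contains, besides ferromagnetic pair couplings, even multi-spin interactions of any order and either sign. We prove that if the pair couplings locally dominate the other terms, then the influence of a boundary condition on a spin is largest at zero external field. For pair interactions this is the inequality of Ding, Song and Sun. A four-spin interaction of strength $K$ needs pair couplings of order $\max\{|K|,|K|^{1/2}\}$, and this order is optimal. Some of the models covered violate the GHS inequality. As corollaries, covariances are largest at zero field, the magnetisation is concave in non-negative fields, and for finite range models on $\Z^d$, strong spatial mixing holds in every external field throughout the phase of finite zero-field susceptibility.
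\end{abstract}

\maketitle

\section{Introduction}

Much of the rigorous theory of the Ising model rests on a short list of correlation inequalities (see \cite{FV17}), which differ in how much they ask of the interaction. The GKS inequalities \cite{G67,KS68} allow ferromagnetic interactions among any number of spins, and the FKG inequality \cite{FKG71} needs only a lattice condition. The GHS inequality \cite{GHS70} is a theorem about pair interactions. So is the inequality of Ding, Song and Sun \cite{DSS23}, by which external fields of arbitrary signs can only reduce the influence of a boundary condition. It transfers information from the zero-field model to the model in any field, all the way to the critical point, and it underlies for instance the log-Sobolev inequality of \cite{BD24}.

In this paper, we extend the Ding--Song--Sun inequality to multi-spin interactions. Its known proofs \cite{DSS23,ABBD26,H26} all use that a frozen spin acts on the remaining spins as an external field. This fails once four spins interact, since freezing one of them leaves a three-spin term. We will show that the pair couplings can compensate for such terms. We begin with the setup.

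Let $V$ be a finite set, and write $\sigma_B:=\prod_{v\in B}\sigma_v$ for $B\subset V$ and $\sigma\in\{\pm1\}^V$. Up to a constant, every Hamiltonian that is invariant under the global spin flip has the form
\begin{equation}\label{eq:H}
H(\sigma)=\sum_{\{u,v\}\subset V}J_{uv}\sigma_u\sigma_v+\sum_{B\in\mathcal B}K_B\sigma_B,
\end{equation}
where $\mathcal B$ consists of the subsets of $V$ of even cardinality at least $4$. The inverse temperature is included in the coefficients. For an external field $g:V\to[-\infty,\infty]$, let $\langle\cdot\rangle_g$ be expectation under
\begin{equation}\label{eq:mu}
\mu_g(\sigma)=\frac1{Z_g}\exp\Big\{H(\sigma)+\sum_{v\in V}g_v\sigma_v\Big\}.
\end{equation}
The value $g_v=\pm\infty$ freezes $\sigma_v$ at $\pm1$. Hence, if $h=\infty$ on a set of vertices and $h=0$ elsewhere, $\langle\sigma_o\rangle_{g+h}-\langle\sigma_o\rangle_{g-h}$ is the influence on $\sigma_o$ of the boundary condition on that set. Our main result is the following.

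\begin{theorem}\label{T:main}
For each even $k\geq4$ there is a constant $C_k\geq1$, depending only on $k$, with the following property. Suppose that the coefficients in \eqref{eq:H} satisfy
\begin{equation}\label{eq:dom}
J_{uv}\geq\sum_{B\in\mathcal B:\,u,v\in B}C_{|B|}\max\big\{|K_B|,\,|K_B|^{2/|B|}\big\}\qquad\text{for all }u\neq v.
\end{equation}
Then
\begin{equation}\label{eq:main}
\langle\sigma_o\rangle_{g+h}-\langle\sigma_o\rangle_{g-h}\leq\langle\sigma_o\rangle_h-\langle\sigma_o\rangle_{-h}
\end{equation}
for all $o\in V$ and all $g:V\to[-\infty,\infty]$ and $h:V\to[0,\infty]$ that are not both infinite at any vertex.
\end{theorem}

\noindent
The case $K\equiv0$ is \cite[Theorem 1.1]{DSS23}. Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD26} and Ho \cite{H26} recently extended that case to real-valued spins with pair interactions and single-spin potentials in the class of Ellis, Monroe and Newman \cite{EMN76}. Note that both sides of \eqref{eq:main} refer to the same Hamiltonian, so that equality holds at $g\equiv0$. Apart from \eqref{eq:dom}, nothing is assumed about the signs or sizes of the $K_B$, or about the number of interactions that meet at a vertex.

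\begin{remark}\label{R:sharp}
Condition \eqref{eq:dom} is optimal up to the constant for four-spin interactions, and for interactions of any order with $|K_B|\geq1$. More precisely, let $|V|=k$, let all pairs have coupling $J\geq0$, and let $K\sigma_V$ be the only other term. We show in Appendix~\ref{S:ex} that \eqref{eq:main} forces $J\geq c_k\max\{|K|,|K|^{1/2}\}$ with $c_k>0$. In particular, if $K\neq0$, then \eqref{eq:main} fails for $\beta H$ when $\beta>0$ is small. The Lee--Yang property has a similar restriction \cite{R10}.
\end{remark}

\begin{remark}\label{R:GHS}
Some multi-spin interactions arise by summing out hidden spins in a pair ferromagnet, and for these \eqref{eq:main} follows from earlier results. Theorem~\ref{T:main} cannot be obtained in this way. The models of \cite{DSS23,ABBD26,H26} satisfy the GHS inequality \cite{EMN76}, and hence so do their marginals, whereas Appendix~\ref{S:ex} gives a model that satisfies \eqref{eq:dom} and violates GHS.
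\end{remark}

\begin{remark}
For $k\geq6$ and small $|K|$, we have not closed the gap between the exponent $2/k$ in \eqref{eq:dom} and the exponent $1/2$ in Remark~\ref{R:sharp}. Also, \eqref{eq:dom} requires all pairs inside $B$ to be coupled. A plaquette interaction on $\Z^2$ is therefore covered only in the presence of diagonal couplings.
\end{remark}

Our first corollary extends the covariance bound conjectured by Shlosman and proved for pair interactions in \cite{DSS23}. It also shows that the magnetisation remains concave even where the GHS inequality fails.

\begin{corollary}\label{C:cov}
Assume \eqref{eq:dom}. Then for all $g:V\to[-\infty,\infty]$ and $u,v\in V$,
\begin{equation}\label{eq:cov}
0\leq\langle\sigma_u\sigma_v\rangle_g-\langle\sigma_u\rangle_g\langle\sigma_v\rangle_g\leq\langle\sigma_u\sigma_v\rangle_0.
\end{equation}
Moreover, $h\mapsto\langle\sigma_u\rangle_h$ is a concave function on $[0,\infty)^V$.
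\end{corollary}

The second corollary is about finite range models on $\Z^d$, with distances measured in the sup norm. Fix an integer $r\geq1$ and translation invariant couplings $J_{uv}$ that are positive for $0<|u-v|\leq r$ and zero otherwise. Fix arbitrary translation invariant real coefficients $K_B$, indexed by the sets of even cardinality at least $4$ and diameter at most $r$. Consider the formal Hamiltonian
\begin{equation}\label{eq:lattice}
\beta\Big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v+\lambda\sum_BK_B\sigma_B\Big).
\end{equation}
Let $\mu^\tau_{V,g}$ be its Gibbs measure in a finite set $V$, with field $g:V\to\R$ and boundary condition $\tau\in\{\pm1\}^{\Z^d\setminus V}$. We write $\mu^\tau_{V,g}|_\Delta$ for the marginal on $\Delta\subset V$, and $\tau^y$ for $\tau$ with the spin at $y$ reversed.

\begin{corollary}\label{C:mix}
For every $\beta_0>0$ there is $\lambda_0>0$ such that the following holds for all $|\lambda|\leq\lambda_0$ and $\beta\geq\beta_0$. Suppose that at zero field, \eqref{eq:lattice} has a unique infinite volume Gibbs measure $\langle\cdot\rangle$, and that $\sum_x\langle\sigma_0\sigma_x\rangle<\infty$. Then there are $C,c\in(0,\infty)$ such that
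\begin{equation}\label{eq:mix}
\big\Vert\mu^\tau_{V,g}|_\Delta-\mu^{\tau^y}_{V,g}|_\Delta\big\Vert_{TV}\leq Ce^{-c\,\mathrm{dist}(\Delta,y)}
\end{equation}
for all finite $V\subset\Z^d$, $\Delta\subset V$, $y\notin V$, $g:V\to\R$ and $\tau$.
\end{corollary}

\noindent
This is strong spatial mixing in all domains and all fields. Reversing the boundary spins one at a time shows that the random field version of \eqref{eq:lattice} has exponentially decaying boundary influence for every realisation of the field. The point is that $\lambda_0$ does not depend on $\beta$, so the corollary applies however large the correlation length of the perturbed model may be.

\section{Proof of Theorem \ref{T:main}}

We will use two classical facts about a measure proportional to $\exp\{\sum_{A\subset V}K_A\sigma_A\}$.
\begin{itemize}
\item (FKG \cite{FKG71}) If $K_{\{u,v\}}\geq\sum_{A\supsetneq\{u,v\}}|K_A|$ for all $u\neq v$, then the lattice condition holds. Increasing functions are then non-negatively correlated, also after conditioning on the values of some spins.
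\item (GKS \cite{G67,KS68}) If $K_A\geq0$ for all $A\neq\emptyset$, then each $\langle\sigma_D\rangle$ is non-negative and non-decreasing in every $K_A$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}]
By continuity, we may take $g$ and $h$ to be finite. We now allow $H$ in \eqref{eq:mu} to be any function on $\{\pm1\}^V$, and define the \emph{deficit}
\[
\Phi_o(H,g):=2\langle\sigma_o\rangle_0-\langle\sigma_o\rangle_g-\langle\sigma_o\rangle_{-g}.
\]
For even $H$, spin flip symmetry turns \eqref{eq:main} into $\Phi_o(H+\sum_vh_v\sigma_v,\,g)\geq0$.

For $B\subset V$, let $L_B:=\sum_{v\in B}\sigma_v$ and $Q_B:=\sum_{\{u,v\}\subset B}\sigma_u\sigma_v$. Two absolute constants $\theta\in(0,1/4]$ and $\varepsilon\in(0,\theta/2]$ will be fixed in Lemma~\ref{L:diff}. A \emph{block} is a function of one of the four forms
\begin{equation}\label{eq:blocks}
b\sigma_v,\qquad b\sigma_u\sigma_v,\qquad K\sigma_U+\eta Q_U+\eta L_U,\qquad K\sigma_B+\eta Q_B,
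\end{equation}
where $b\geq0$, $|U|=3$, $|B|=4$, $0<\eta\leq1$ and $0\leq K\leq\varepsilon\eta^2$. We call the first and third forms \emph{charged}; the other two are even functions. A Hamiltonian is \emph{admissible} if, up to a constant, it is a finite sum of blocks, each with its own parameters. Setting a spin to $+1$ turns a block into a sum of blocks and a constant, so it preserves admissibility.

Call $H$ \emph{representable} if there are a finite set $W\supset V$ and a sum $\widetilde H$ of even blocks on $W$ such that $e^H$ is proportional to the sum of $e^{\widetilde H}$ over the spins in $W\setminus V$. A sum of representable Hamiltonians is representable, because their sets of hidden spins can be taken disjoint. The following lemma, proved at the end of the section, reduces all interactions to positive four-spin ones.

\begin{lemma}\label{L:rep}
For each even $k\geq4$ there is $C_k\geq1$ such that $K\sigma_B+JQ_B$ is representable whenever $|B|=k$, $K\in\R$ and $J\geq C_k\max\{|K|,|K|^{2/k}\}$.
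\end{lemma}

Under \eqref{eq:dom}, $H$ is a sum of such terms and of non-negative pair couplings, so it is representable. Extend $g$ and $h$ by $0$ to the hidden spins. Since $\widetilde H+\sum_vh_v\sigma_v$ is admissible, it is enough to prove the following claim for all $n\geq1$ and $m\geq0$:
\begin{quote}
${\rm P}(n,m)$: if $|V|=n$ and $H$ is admissible with at most $m$ charged blocks, then $\Phi_o(H,g)\geq0$ for all $o\in V$ and $g:V\to\R$.
\end{quote}
We use a double induction modelled on that of \cite{DSS23}. If $m=0$, then $H$ is even and the deficit vanishes. It remains to establish the induction step:
\begin{itemize}
\item[$(\dagger)$] If $m\geq1$, ${\rm P}(n,m-1)$ holds, and ${\rm P}(n',m')$ holds for all $n'<n$ and all $m'$, then ${\rm P}(n,m)$ holds.
\end{itemize}

Let $H$ have $m$ charged blocks, and choose one of them. If it is $b\sigma_v$, put $U:=\{v\}$ and $\ell:=b\sigma_v$. If it is $K\sigma_U+\eta Q_U+\eta L_U$, put
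\begin{equation}\label{eq:ell}
\ell:=K\sigma_U+\theta\eta Q_U+\eta L_U.
\end{equation}
For $t\in[0,1]$, define
\[
H_t:=H-(1-t)\ell,\qquad \mathcal E(t):=\sup_{v\in V,\ g:V\to\R}\big(-\Phi_v(H_t,g)\big).
\]
Taking $g=0$ shows that $\mathcal E\geq0$. Since $\partial_t\Phi_v(H_t,g)$ is uniformly bounded, $\mathcal E$ is continuous. The Hamiltonian $H_0$ is admissible with at most $m-1$ charged blocks, so $\mathcal E(0)=0$. Our goal is $\mathcal E(1)=0$.

Here is the idea. As in \cite{ABBD26,H26}, we propagate the sign of the deficit along an interpolation, but we use a first order differential inequality in place of a parabolic equation. In the variables $n_v:=(1+\sigma_v)/2$, the function $\ell$ is, up to a constant, a positive combination of the products $n_A:=\prod_{v\in A}n_v$. The derivative of the deficit in the direction $n_A$ involves the model with the spins in $A$ frozen at $+1$, which is covered by the induction hypothesis. The terms with $|A|=1$ give a gain that pays for the errors from $|A|=2$, and the two gains together pay for the errors from $|A|=3$. The term $\theta\eta Q_U$ is included in \eqref{eq:ell} to make the second gain available. The outcome is the following lemma.

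\begin{lemma}\label{L:diff}
The absolute constants $\theta$ and $\varepsilon$ can be chosen so that, under the assumptions in $(\dagger)$, there is $M\in[0,\infty)$ with
\begin{equation}\label{eq:diff}
\partial_t\Phi_o(H_t,g)\geq-M\big(\Phi_o(H_t,g)+2\mathcal E(t)\big)
\end{equation}
for all $t\in[0,1]$, $o\in V$ and $g:V\to\R$.
\end{lemma}

Multiply \eqref{eq:diff} by $e^{Mt}$ and integrate. Since $\Phi_o(H_0,g)\geq0$, we obtain $-\Phi_o(H_t,g)\leq2M\int_0^t\mathcal E(s)\,{\rm d}s$. The same bound then holds for $\mathcal E(t)$, and Gronwall's lemma gives $\mathcal E\equiv0$. This proves $(\dagger)$, and with it the theorem, subject to the two lemmas.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:diff}]
Fix $t$, $o$ and $g$, and write $\mathcal E=\mathcal E(t)$. All expectations refer to $H_t$. The letter $C$ denotes absolute constants, which do not depend on $\theta$ or $\varepsilon$.

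For a quantity $x$ that depends on the external field, put
\[
\hat x:=x(0),\qquad\bar x:=\frac{x(g)+x(-g)}2,\qquad\dd x:=2(\hat x-\bar x),\qquad\delta x:=x(g)-x(-g).
\]
Direct expansion gives the product rules
\begin{equation}\label{eq:prod}
\delta(xy)=\bar x\,\delta y+\bar y\,\delta x,\qquad \dd(xy)=\hat x\,\dd y+\bar y\,\dd x-\tfrac12\,\delta x\,\delta y.
\end{equation}
In this notation, $\partial_t\Phi_o(H_t,g)=\dd\Cov(\sigma_o,\ell)$.

A superscript $A\subset U$ indicates conditioning on $n_A=1$. We omit it when $A=\emptyset$, and abbreviate $\{i\}$ and $\{i,j\}$ to $i$ and $ij$. For $j\in U\setminus A$, define the following functions of the field:
\[
p^A_j:=\langle n_j\rangle^A,\qquad a^A_j:=\langle\sigma_o\rangle^{A\cup\{j\}}-\langle\sigma_o\rangle^A,\qquad Y^A_j:=\Cov^A(\sigma_o,n_j)=p^A_ja^A_j.
\]
The coefficients of $H_t$ are non-negative. They also satisfy the hypothesis of FKG, because in each block of three or four spins, including the interpolated one, the pair coefficients are at least $\eta/2\geq K$. Hence $0\leq a^A_j\leq2$ in every field, and $\hat p^A_j\geq1/2$ by GKS.

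Let $\Phi^A_v:=\dd\langle\sigma_v\rangle^A$, which is $0$ for $v\in A$. If $A\neq\emptyset$, freezing the spins of $A$ in $H_t$ gives an admissible Hamiltonian on fewer than $n$ vertices. Therefore, for all $v$ and every value of $g$,
\begin{equation}\label{eq:IH}
\Phi_v\geq-\mathcal E,\qquad\Phi^A_v\geq0\quad\text{if }A\neq\emptyset.
\end{equation}
In particular, $\dd p_j\geq-\mathcal E/2$, and $\dd p^A_j\geq0$ if $A\neq\emptyset$. Set
\[
\Psi^A:=\Phi^A_o+\mathcal E\geq0,\qquad R:=\Psi+\mathcal E=\Phi_o+2\mathcal E,
\]
and note that $\dd a^A_j=\Psi^{A\cup\{j\}}-\Psi^A$. We must show that $\dd\Cov(\sigma_o,\ell)\geq-MR$.

\medskip\noindent
\emph{Step 1: estimates for one spin.} Let $v\in V$, $j\in U\setminus A$ and $Y:=\Cov^A(\sigma_v,n_j)\geq0$. We claim that
\begin{equation}\label{eq:grad}
(\delta Y)^2\leq8\,\bar Y\,(\Phi^A_v+\mathcal E).
\end{equation}
We may assume $\bar Y>0$. Let $f(s)$ be the value of $\Phi^A_v+\mathcal E$ when $g_j$ is replaced by $g_j+s$. Then $f\geq0$ by \eqref{eq:IH}, and $f'(0)=-2\delta Y$. As a function of the field at $j$, $Y$ is a constant multiple of $p^A_j(1-p^A_j)$, so its derivative is at most $2Y$ in absolute value. Hence $|f''(s)|\leq8e^{2|s|}\bar Y\leq16\bar Y$ for $|s|\leq1/4$. The point $s=\delta Y/(8\bar Y)$ lies in this range, and there
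\[
0\leq f(s)\leq f(0)-2s\,\delta Y+8\bar Ys^2=f(0)-\frac{(\delta Y)^2}{8\bar Y}.
\]
This proves \eqref{eq:grad}. For $v=o$, it implies that for every real $z$,
\begin{equation}\label{eq:cross}
|z\,\delta Y^A_j|\leq\bar Y^A_jz^2+2\Psi^A.
\end{equation}

Next we bound $\dd Y^A_j$ from below. Write $p,a,Y$ for $p^A_j,a^A_j,Y^A_j$. Since $\bar Y\leq2\bar p\,\bar a$, \eqref{eq:grad} gives $|\delta p\,\delta Y|\leq\frac12\bar a(\delta p)^2+8\bar p\,\Psi^A$. By the first rule in \eqref{eq:prod},
\[
-\tfrac12\,\delta p\,\delta a=\frac{\bar a(\delta p)^2-\delta p\,\delta Y}{2\bar p}\geq\tfrac14\bar a(\delta p)^2-4\Psi^A.
\]
The second rule and $1/2\leq\hat p\leq1$ now yield
\begin{equation}\label{eq:one}
\dd Y^A_j\geq\tfrac12\Psi^{A\cup\{j\}}+\bar a^A_j\Big(\dd p^A_j+\tfrac14(\delta p^A_j)^2\Big)-5\Psi^A.
\end{equation}
For $A=\emptyset$, we have $\bar a_j\,\dd p_j\geq-\mathcal E$ and $\bar a_j\geq\hat a_j-\Psi^j/2$. As $|\delta p_j|\leq1$, it follows that
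\begin{equation}\label{eq:single}
\dd Y_j\geq\tfrac14\big(\Psi^j+\hat a_j(\delta p_j)^2\big)-5R.
\end{equation}
If $\ell=b\sigma_v$, this gives $\dd\Cov(\sigma_o,\ell)=2b\,\dd Y_v\geq-10bR$, and we are done. From now on, $\ell$ is given by \eqref{eq:ell}.

\medskip\noindent
\emph{Step 2: two preliminary bounds.} First, for distinct $i,j\in U$,
\begin{equation}\label{eq:strict}
(\delta p^i_j)^2\leq\frac6\eta\,\dd p^i_j.
\end{equation}
To see this, write $x:=\langle\sigma_j\rangle^i=\tanh\xi$. Adding $s$ to $g_j$ changes $\xi(\pm g)$ by $\pm s$. Choose $s$ to make these two values equal; then \eqref{eq:IH} gives $\bar\xi\leq\hat\xi$. By the addition formula for $\tanh$,
\[
\frac{2\bar x}{1+\bar x^2-(\delta x)^2/4}=\tanh2\bar\xi\leq\tanh2\hat\xi=\frac{2\hat x}{1+\hat x^2}.
\]
This rearranges to $\hat x(\delta x)^2/4\leq(\hat x-\bar x)(1-\hat x\bar x)$, so $\hat x(\delta p^i_j)^2\leq2\,\dd p^i_j$. Once $\sigma_i$ is frozen, the coefficient of $\sigma_j$ is at least $\eta/2$. Thus $\hat x\geq\tanh(\eta/2)\geq\eta/3$ by GKS, and \eqref{eq:strict} follows.

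Second, label $U=\{1,2,3\}$ so that $\hat a_1\geq\hat a_2\geq\hat a_3$. This is harmless because $\ell$ is symmetric. If $D=A\cup\{j\}$ has smallest element $i$, then
\begin{equation}\label{eq:scale}
\bar Y^A_j\leq24\,\hat a_i+R.
\end{equation}
Indeed, let $y:=\langle\sigma_o\rangle^D-\langle\sigma_o\rangle=\Cov(\sigma_o,n_D)/\langle n_D\rangle$. By FKG, $Y^A_j\leq a^A_j\leq y$ in every field. The function $\sum_{l\in D}n_l-n_D$ is increasing, and $\langle n_D\rangle_0\geq1/8$ by GKS, so $\hat y\leq8\sum_{l\in D}\hat Y_l\leq24\hat a_i$. Finally, $\bar y=\hat y-(\Psi^D-\Psi)/2\leq\hat y+R$.

\medskip\noindent
\emph{Step 3: the terms of degree one and two.} The two gains mentioned earlier are the non-negative quantities
\[
\Gamma_1:=\sum_i\big(\Psi^i+\hat a_i(\delta p_i)^2\big),\qquad\Gamma_2:=\sum_{i<j}\big(\Psi^{ij}+\hat a_i\,\dd p^i_j\big).
\]
By \eqref{eq:single},
\begin{equation}\label{eq:deg1}
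\sum_i\dd\Cov(\sigma_o,n_i)\geq\tfrac14\Gamma_1-CR.
\end{equation}

For $i<j$, we have $\Cov(\sigma_o,n_in_j)=p_ip^i_j(a_i+a^i_j)=p_iY^i_j+Y_ip^i_j$. For the first product,
\[
\dd(p_iY^i_j)=\hat p_i\,\dd Y^i_j+\bar Y^i_j\,\dd p_i-\tfrac12\,\delta p_i\,\delta Y^i_j.
\]
The first term on the right is at least $\frac14\Psi^{ij}-5\Psi^i$ by \eqref{eq:one}, and the second is at least $-R$. By \eqref{eq:cross} and \eqref{eq:scale}, the third is at least $-C(\Gamma_1+R)$. For the second product, \eqref{eq:single} and $\hat Y_i\geq\hat a_i/2$ give
\begin{align*}
\dd(Y_ip^i_j)&=\hat Y_i\,\dd p^i_j+\bar p^i_j\,\dd Y_i-\tfrac12\,\delta Y_i\,\delta p^i_j\\
&\geq\tfrac12\hat a_i\,\dd p^i_j-5R-\tfrac12|\delta Y_i\,\delta p^i_j|.
\end{align*}
Since $\bar Y_i\leq\bar a_i\leq\hat a_i+R$, the bounds \eqref{eq:grad} and \eqref{eq:strict} show that
\[
|\delta Y_i\,\delta p^i_j|\leq\Big(48(\hat a_i+R)\,\dd p^i_j\,\frac R\eta\Big)^{1/2}\leq\tfrac12(\hat a_i+R)\,\dd p^i_j+\frac{24R}\eta.
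\]
Using $\dd p^i_j\leq2$ and summing over $i<j$, we obtain
\begin{equation}\label{eq:deg2}
\sum_{i<j}\dd\Cov(\sigma_o,n_in_j)\geq\tfrac14\Gamma_2-C\Gamma_1-CR/\eta.
\end{equation}

\medskip\noindent
\emph{Step 4: the term of degree three.} Put $T:=(\Gamma_1+\Gamma_2+R)/\eta$ and
\[
(q_1,q_2,q_3):=(p_1,p^1_2,p^{12}_3),\qquad(X_1,X_2,X_3):=(Y_1,Y^1_2,Y^{12}_3).
\]
We first show that
\begin{equation}\label{eq:q}
\hat a_1(\delta q_l)^2\leq CT\qquad\text{for }l=1,2,3.
\end{equation}
For $l=1$ this follows from the definition of $\Gamma_1$, and for $l=2$ from \eqref{eq:strict}. For $l=3$, let $z:=q_3-p^1_3\in[0,1]$, so that $q_2z=\frac12\Cov^1(\sigma_3,n_2)\leq\frac14$. Applying \eqref{eq:grad} with $A=\{1\}$, $v=3$ and $j=2$ gives
\[
\big(\delta(q_2z)\big)^2\leq2\,\dd p^1_3+R.
\]
By \eqref{eq:prod}, $\hat q_2\,\delta z=\delta(q_2z)-\bar z\,\delta q_2+\frac12\,\dd q_2\,\delta z$. Since $\hat q_2\geq1/2$, this implies
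\[
|\delta q_3|\leq|\delta p^1_3|+|\delta z|\leq|\delta p^1_3|+2|\delta(q_2z)|+2|\delta p^1_2|+\dd p^1_2.
\]
Together with \eqref{eq:strict}, we get $(\delta q_3)^2\leq C(\dd p^1_2+\dd p^1_3+R)/\eta$, which proves \eqref{eq:q}. In view of \eqref{eq:scale}, it follows that
\begin{equation}\label{eq:Xq}
\bar X_l(\delta q_{l'})^2\leq CT\qquad\text{for all }l,l'.
\end{equation}

For $\{l,l',l''\}=\{1,2,3\}$, let $w_l:=q_{l'}q_{l''}$. Then
\[
\Cov(\sigma_o,n_U)=q_1q_2q_3\big(a_1+a^1_2+a^{12}_3\big)=\sum_lw_lX_l,
\]
and
\[
\dd(w_lX_l)=\hat w_l\,\dd X_l+\bar X_l\,\dd w_l-\tfrac12\,\delta w_l\,\delta X_l.
\]
Each of the three terms on the right is at least $-CT$. For the first, use \eqref{eq:one} and \eqref{eq:single}, noting that $\Psi$, $\Psi^1$ and $\Psi^{12}$ are at most $T$. For the second, use \eqref{eq:Xq} and $\dd w_l\geq-R-\frac12|\delta q_{l'}\,\delta q_{l''}|$, which follows from \eqref{eq:prod} and \eqref{eq:IH}. For the third, use \eqref{eq:cross}, \eqref{eq:Xq} and $|\delta w_l|\leq|\delta q_{l'}|+|\delta q_{l''}|$. Hence
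\begin{equation}\label{eq:deg3}
\dd\Cov(\sigma_o,n_U)\geq-C(\Gamma_1+\Gamma_2+R)/\eta.
\end{equation}

\medskip\noindent
\emph{Step 5: choice of constants.} Fix one constant $C\geq1$ for which \eqref{eq:deg1}, \eqref{eq:deg2} and \eqref{eq:deg3} hold. Up to an additive constant,
\[
\ell=(2\eta-4\theta\eta+2K)\sum_in_i+4(\theta\eta-K)\sum_{i<j}n_in_j+8Kn_U.
\]
Since $0\leq K\leq\varepsilon\eta^2\leq\theta\eta/2$, the three coefficients lie in $[\eta,2\eta]$, $[2\theta\eta,4\theta\eta]$ and $[0,8\varepsilon\eta^2]$ respectively. Therefore
\[
\dd\Cov(\sigma_o,\ell)\geq\eta\Big(\frac14-4C\theta-8C\varepsilon\Big)\Gamma_1+\eta\Big(\frac\theta2-8C\varepsilon\Big)\Gamma_2-4CR.
\]
Both brackets are non-negative for $\theta=1/(32C)$ and $\varepsilon=\theta/(16C)$. This proves \eqref{eq:diff}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:rep}]
We argue by induction on $k$. It suffices to find $\kappa_k\in(0,1]$ and $D_k<\infty$ such that $K\sigma_B+D_k|K|^{2/k}Q_B$ is representable for $0<|K|\leq\kappa_k$. Indeed, pair couplings can always be increased, and a larger $K$ can be split into at most $2|K|/\kappa_k$ equal parts of modulus at most $\kappa_k$.

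Let $k=4$. For $0<K\leq\varepsilon$, use the last block in \eqref{eq:blocks} with $\eta=(K/\varepsilon)^{1/2}$. For $K<0$, we use the classical star transformation (see \cite{F59}). A hidden spin attached to each vertex of $B$ with coupling $s\geq0$ contributes the weight $2\cosh(sL_B)$. Comparing the cases $|L_B|=0,2,4$ shows that this is proportional to $\exp\{K\sigma_B+JQ_B\}$, where
\begin{equation}\label{eq:star}
e^{8J}=\cosh4s,\qquad e^{-4K}=\cosh4J.
\end{equation}
Every $K<0$ arises in this way, and $J=O(|K|^{1/2})$ as $K\to0$.

For larger $k$ we use four hidden spins $\tau_1,\dots,\tau_4$. For $x\in\R^4$, let
\[
F(x):=\log\sum_{\tau\in\{\pm1\}^4}\exp\Big\{\kappa\,\tau_1\tau_2\tau_3\tau_4+\gamma\sum_{i<j}\tau_i\tau_j+\sum_ix_i\tau_i\Big\},
\]
which is even in $x$ and real analytic in $(\kappa,\gamma,x)$. At $\kappa=\gamma=0$ the $\tau_i$ are independent. There $\partial_\kappa F=\prod_i\tanh x_i$, while $F$, $\partial_\gamma F$ and $\partial_\gamma^2F$ are sums of functions that each depend on at most three of the $x_i$. Taylor's formula in $(\kappa,\gamma)$ therefore gives, for each even $k\geq4$,
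\begin{equation}\label{eq:cum}
u_k:=\partial_{x_1}\partial_{x_2}\partial_{x_3}\partial_{x_4}^{k-3}F(0)=\kappa\tanh^{(k-3)}(0)+O\big(\kappa^2+|\kappa\gamma|+|\gamma|^3\big).
\end{equation}

Now fix $k\geq6$ and take $\gamma=D_4|\kappa|^{1/2}$. The error in \eqref{eq:cum} is then $O(|\kappa|^{3/2})$, and no odd derivative of $\tanh$ vanishes at $0$. We can thus fix two small values of $\kappa$, depending only on $k$, for which the Hamiltonian of $\tau$ is representable and $u_k$ is respectively positive and negative. Use the one for which $u_k$ has the sign of $K$.

Write $B=\{1,\dots,k\}$, and couple $\sigma_i$ to $\tau_{\min\{i,4\}}$ with strength $s\geq0$. Summing over $\tau$ shows that
\[
F\big(s\sigma_1,\,s\sigma_2,\,s\sigma_3,\,s(\sigma_4+\dots+\sigma_k)\big)=:\sum_{A\subset B}r_A(s)\sigma_A
\]
is representable. Only sets $A$ of even size occur. A Taylor monomial of $F$ can contribute to $r_A$ only if its degree is at least $|A|$, and the only monomial of degree $k$ that contributes to $r_B$ is $x_1x_2x_3x_4^{k-3}$. Hence, as $s\to0$,
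\[
r_A(s)=O(s^{|A|}),\qquad r_B(s)=u_ks^k+O(s^{k+1}).
\]
For small $|K|$, the intermediate value theorem provides $s=O(|K|^{1/k})$ with $r_B(s)=K$. For each $A$ with $4\leq|A|<k$, the induction hypothesis lets us cancel $r_A(s)\sigma_A$ by adding a representable Hamiltonian $-r_A(s)\sigma_A+J_AQ_A$ with $J_A=O(s^2)$. Up to a constant, what remains is $K\sigma_B$ plus pair terms with coefficients $O(s^2)=O(|K|^{2/k})$. Adding non-negative pair couplings raises all of these to $D_k|K|^{2/k}$ for a suitable $D_k$.
\end{proof}

\section{Proof of Corollaries \ref{C:cov} and \ref{C:mix}}

\begin{proof}[Proof of Corollary \ref{C:cov}]
Since $C_k\geq1$, \eqref{eq:dom} implies the hypothesis of FKG, which gives the lower bound in \eqref{eq:cov}. The upper bound is deduced as in \cite{DSS23}: apply \eqref{eq:main} with $h=s1_{\{v\}}$ and $o=u$, divide by $2s$, and let $s\downarrow0$. Finally, by spin flip symmetry, \eqref{eq:main} reads $\langle\sigma_u\rangle_{h+g}+\langle\sigma_u\rangle_{h-g}\leq2\langle\sigma_u\rangle_h$. The continuous function $h\mapsto\langle\sigma_u\rangle_h$ is therefore midpoint concave on $[0,\infty)^V$, and hence concave.
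\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mix}]
For $\beta\geq\beta_0$, we have $|\beta\lambda K_B|^{2/|B|}\leq\beta\,\beta_0^{2/|B|-1}|\lambda K_B|^{2/|B|}$. Up to translations there are finitely many interactions. We can therefore choose $\lambda_0$, independently of $\beta$, so that \eqref{eq:dom} holds for the terms of \eqref{eq:lattice} supported in any finite set $\Lambda$.

By uniqueness, the zero-field measures with free boundary condition converge to $\langle\cdot\rangle$ as $\Lambda\uparrow\Z^d$. The limit is invariant under translations and spin flip, and it satisfies the FKG inequality. Put $S(x):=\langle\sigma_0\sigma_x\rangle\geq0$.

Let $\tau_y=+1$ and $v\in V$. Apply Theorem~\ref{T:main} in a large box $\Lambda$, with $h=\infty$ at $y$ and $h=0$ elsewhere, and with $g$ extended by $0$ at $y$ and by $\tau_x\cdot\infty$ at the other sites $x\in\Lambda\setminus V$. Letting $\Lambda\uparrow\Z^d$ gives
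\begin{equation}\label{eq:infl}
0\leq\mu^\tau_{V,g}(\sigma_v)-\mu^{\tau^y}_{V,g}(\sigma_v)\leq2S(v-y).
\end{equation}
By FKG, the two measures are stochastically ordered. Under a monotone coupling, their spins at $v$ differ with probability at most $S(v-y)$. The left side of \eqref{eq:mix} is thus at most $\sum_{v\in\Delta}S(v-y)$, and it suffices to prove that $S$ decays exponentially.

For this we derive an inequality of the type introduced by Simon \cite{S80} and follow his iteration. Let $\Lambda_N:=\{x:|x|\leq N\}$ and $\partial_N:=\Lambda_{N+r}\setminus\Lambda_N$. Since $S$ is summable, we can fix $N$ with $\sum_{y\in\partial_N}S(y)\leq1/2$. The function $f(\tau):=\mu^\tau_{\Lambda_N,0}(\sigma_0)$ depends only on the spins in $\partial_N$, and $\sum_{y\in\partial_N}S(y)\tau_y-f(\tau)$ is increasing by \eqref{eq:infl}. For $x\notin\Lambda_N$, the Gibbs property and FKG give
\[
S(x)=\langle f\sigma_x\rangle\leq\sum_{y\in\partial_N}S(y)S(x-y).
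\]
Iterating, we obtain $S(x)\leq2^{-\lfloor|x|/(N+r)\rfloor}$.
\end{proof}

\appendix

\section{Some Counterexamples}\label{S:ex}

Here we justify the assertions in Remarks \ref{R:sharp} and \ref{R:GHS}.

\begin{proof}[Counterexample for Remark \ref{R:sharp}]
Let $H=K\sigma_V+JQ_V$ with $|V|=k\geq4$ even, and put $b:=(k-3)J$. Choose distinct $o,x,y\in V$, and let $h=0$ at these three vertices and $h=\infty$ elsewhere. Summing over $\sigma_x$ and $\sigma_y$ shows that the right side of \eqref{eq:main} equals $2\tanh\xi$, where
\[
e^{2\xi}=e^{2b}\,\frac{e^{J+K}\cosh(2b+2J)+e^{-J-K}}{e^{J-K}\cosh(2b-2J)+e^{-J+K}}.
\]
Now use infinite values of $g_x$ and $g_y$ to freeze $\sigma_x$ and $\sigma_y$, and set $g_o=-J(\sigma_x+\sigma_y)$ and $g=0$ elsewhere. As $k-3$ is odd, the left side of \eqref{eq:main} equals $2\tanh(b+K\sigma_x\sigma_y)$. So \eqref{eq:main} fails unless $b\pm K\leq\xi$, that is, unless
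\[
\sinh2K\leq e^{2J}\sinh2J\,\sinh2b\qquad\text{and}\qquad e^{-4K}\leq\frac{\cosh(2b+2J)}{\cosh(2b-2J)}.
\]
These conditions give $|K|=O(J^2)$ for $J\leq1$ and $|K|=O(J)$ for $J\geq1$, with constants depending only on $k$, as claimed. For $k=4$ and $K\leq0$, the second condition reads $e^{-4K}\leq\cosh4J$, which by \eqref{eq:star} is also sufficient.
\end{proof}

\begin{proof}[Counterexample for Remark \ref{R:GHS}]
Let $V=\{1,2,3,4\}$ and $H=K\sigma_V+C_4K^{1/2}Q_V$ with $K>0$ small, so that \eqref{eq:dom} holds. By \eqref{eq:cum},
\[
\partial_{g_1}\partial_{g_2}\partial_{g_3}\partial_{g_4}\log Z_g\big|_{g=0}=K+O(K^{3/2})>0.
\]
The derivative $\partial_{g_1}\partial_{g_2}\partial_{g_3}\log Z_g$ vanishes at $g=0$ by symmetry, so it is positive at $g=(0,0,0,s)$ for small $s>0$. The GHS inequality would require it to be non-positive for all $g\geq0$.
\end{proof}

\end{document}
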